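\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\O{\Omega}
\def\tO{\tilde\Omega}
\def\ep{\varepsilon}
\def\g{\gamma}
\def\cd{{\cal D}}
\def\cE{{\cal E}}
\def\qed{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Stability threshold for $S$ vortices in a rotating Bose Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an $S$ shaped vortex is metastable in an elongated rotating condensate, in the Thomas-Fermi limit. For an elliptic cross section, there is a sharp angular velocity $\O_S$. Above it, the three-dimensional Gross Pitaevskii energy has local minimizers with an $S$ vortex. Below it, the $S$ vortex is unstable. The threshold is lower than the velocity needed for a $U$ vortex to exist, and we compute it to first order in the ellipticity. For a circular cross section, the $S$ vortex is always unstable. We also construct non planar stationary lines with any prescribed angle between their two branches.
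\end{abstract}

\maketitle

\section{Introduction}

Stirring the trap of a Bose Einstein condensate creates quantized vortices \cite{MCWD}. Side images of a cigar shaped cloud show that a lone vortex is curved: its ends leave the axis on the same side ($U$ vortex) or on opposite sides ($S$ vortex) \cite{RBD}. Aftalion and Rivi\`ere \cite{AR} reduced the Gross Pitaevskii energy to an energy of the vortex line. Aftalion and Jerrard \cite{AJ} proved that its minimizers lie in the plane containing the shortest transverse axis, and that they bend in a long trap. Jerrard \cite{J} justified the line energy as a $\Gamma$-limit, exhibited local minimizers, and showed that they yield local minimizers of the Gross Pitaevskii energy.

Bent vortices were computed in \cite{GP,CM}. Aftalion and Danaila \cite{AD} then computed $S$ vortices. They concluded from their simulations that these are local minimizers which exist at every velocity, that planar vortices lie in one of the two principal planes, and that non planar ones have orthogonal branches. The existence of an $S$ shaped critical point of the line energy was proved in \cite{AJ2}, and the $S$ branch was related numerically to the solitonic vortex in \cite{KCP}. To our knowledge, it has not been proved that an $S$ vortex is ever a local minimizer, or that non planar stationary lines exist.

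In this paper, we prove both facts and find the exact range of velocities in which the $S$ vortex of a long condensate is stable. This confirms the stability reported in \cite{AD} above a threshold and shows that, in the Thomas-Fermi limit, it fails below.

We consider a harmonic trap with $\alpha=\omega_y/\omega_x\ge1$ and $0<\beta=\omega_z/\omega_x\le1$, rotating about the $z$ axis. We choose units in which the Thomas-Fermi density is
\[
\rho=1-a^2x^2-y^2-b^2z^2,\qquad a=1/\alpha,\quad b=\beta/\alpha,
\]
and set $\cd=\{\rho>0\}$. Note that $|\nabla\rho|\le2$ and $b|z|\le1$ in $\cd$. Up to constants, the energy used in \cite{AD} is
\begin{equation}\label{GP}
E_\ep(u)=\int_\cd\frac12|\nabla u|^2+\frac1{4\ep^2}(\rho-|u|^2)^2-\tO\,(e_z\times{\bf r})\cdot j(u),
\end{equation}
where $j(u)={\rm Im}(\bar u\nabla u)$, $u\in H^1_0(\cd)$ and $\int|u|^2=\int\rho$. We take $\tO=(1+a^2)\O L$, with $L=|\log\ep|$ and $\O>0$ fixed. The energy of a line, in units of $\pi L$, is then
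\[
\cE(\g)=M(\g)-\O R(\g),\qquad M(\g)=\int_\g\rho\,dl,\qquad R(\g)=\int_\g\rho^2\,dz .
\]
The value $\O=1$ is the two-dimensional critical velocity of the section $z=0$.

\subsection{Method}

We use the Jacobi-Maupertuis parameter $t$, defined by $dl=\rho\,dt$. A \emph{line} is a Lipschitz curve $\g:\mathbb R\to\cd$ with $|\g'|=\rho(\g)$ and $M(\g)=\int\rho^2dt<\infty$. Since $|\rho'|\le2\rho$, the boundary is approached as $t\to\pm\infty$. For any parametrization, the action
\begin{equation}\label{action}
{\cal A}(\g)=\int\Big(\frac12|\g'|^2+\frac12\rho^2-\O\rho^2z'\Big)dt
=\cE(\g)+\frac12\int(|\g'|-\rho)^2dt
\end{equation}
differs from $\cE$ by a square. Hence a line is stationary for $\cE$ exactly when
\begin{equation}\label{ode}
x''=-a^2qx,\qquad y''=-qy,\qquad p'=-b^2qz,
\end{equation}
where
\[
p=z'-\O\rho^2,\qquad w=1-2\O z',\qquad q=2\rho w .
\]
The last equation of (\ref{ode}) also reads
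\begin{equation}\label{zpp}
z''=-4\O\rho\,(a^2xx'+yy')-2b^2\rho z .
\end{equation}
The system conserves $|\g'|^2-\rho^2$. On a stationary line,
\begin{equation}\label{rpp}
\rho''=|\nabla\rho|^2\rho+O(\rho^2),
\end{equation}
so $\rho$, $q$, $p$ and $\g'$ decay exponentially and the line has two end points. A bounded solution of $\xi''+\lambda q\xi=0$ is determined by its limit, through the Volterra equation
\begin{equation}\label{volt}
\xi(t)=\xi(\infty)-\lambda\int_t^\infty(s-t)q(s)\xi(s)\,ds .
\end{equation}
Our main tool is a comparison between the first two equations of (\ref{ode}), which share the same potential.

\subsection{Vortex configurations and stability}

A \emph{$U$ vortex} is a stationary line in the plane $x=0$ or $y=0$ which has $z'>0$ and does not meet the axis. (By uniqueness for (\ref{ode}), a bent line cannot contain a piece of the axis.) An \emph{$S$ vortex} is a stationary line in the plane $x=0$ with $\g(-t)=-\g(t)$, $y'>0$ and $z'>0$. Its analogue in the plane $y=0$ is covered by Theorem \ref{t2}.

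For a stationary line in $x=0$, the second variation of $\cE$ in the direction $\varphi(t)e_x$ is
\[
Q_\perp(\varphi)=\int(\varphi'^2-a^2q\varphi^2)\,dt .
\]
For a line in $y=0$ and the direction $\varphi e_y$, replace $a^2$ by $1$. We call the line \emph{unstable} if $Q_\perp(\varphi)<0$ for some $\varphi\in C_c^\infty$. By truncation and smoothing, it is enough to find such a $\varphi$ which is bounded, with $\varphi'\in L^2$.

Stability is understood in a much stronger sense. A \emph{configuration} is an integer multiplicity rectifiable $1$-current $T$ without boundary in $\cd$, with $M(T)=\int\rho\,d|T|<\infty$. This allows any number of lines and rings. Fix smooth fields $X_k$ forming a dense sequence in $C_c(\cd;\mathbb R^3)$, and set
\begin{equation}\label{dist}
d(T)=|R(T)-R(\g)|+\sum_k2^{-k}\min\big(1,|(T-\g)(X_k)|\big).
\end{equation}
When $M(T)$ stays bounded, $d(T)\to0$ just means weak convergence to $\g$. We call $\g$ a \emph{strict local minimizer} if, for some $\delta>0$, $\cE(T)>\cE(\g)$ for every configuration $T\ne\g$ with $d(T)\le\delta$.

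Finally, let $\eta>0$ be the minimizer of (\ref{GP}) for $\tO=0$. Following \cite{AR}, write
\[
u=\eta\,v\,e^{i\tO\phi_0},\qquad \phi_0=\frac{1-a^2}{1+a^2}\,xy,
\]
and define
\[
Jv=\frac12\,{\rm curl}\,j(v),\qquad
M_\ep(v)=\frac1{\pi L}\int_\cd\frac{\eta^2}2|\nabla v|^2+\frac{\eta^4}{4\ep^2}(1-|v|^2)^2 .
\]
We say that $u_\ep$ \emph{concentrates on} $\g$ if $Jv_\ep/\pi\to\g$ in distributions and $M_\ep(v_\ep)\to M(\g)$ as $\ep\to0$.

\section{Single vortex lines}

Our main result concerns the planar $S$ vortex. For $\O<1$, let
\[
f(y)=(1-y^2)\sqrt{1-\O^2(1-y^2)^2}.
\]

\begin{theorem}\label{t1}
Let $\alpha>1$. There is exactly one value $\O_S\in(0,1)$ of $\O$ for which
\begin{equation}\label{thr}
(f\xi_y)_y=\frac{f_y}{\alpha^2y}\,\xi\quad\hbox{on }(0,1),\qquad \xi_y(0)=0,
\end{equation}
has a nonzero bounded solution. It satisfies $\O_S>1/\sqrt2$ and, as $\alpha\to1$,
\begin{equation}\label{asy}
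\O_S=1-\frac{4+2\sqrt2}{15}\,(\alpha-1)+o(\alpha-1).
\end{equation}
For every $\O\ne\O_S$ there is $\beta_0(\alpha,\O)>0$ such that, for $\beta<\beta_0$, $S$ vortices exist and each $S$ vortex $\g$ has the following property.

(i) If $\O>\O_S$, $\g$ is a strict local minimizer of $\cE$. For small $\ep$, $E_\ep$ has local minimizers $u_\ep$, in the $H^1$ topology, which concentrate on $\g$.

(ii) If $\O<\O_S$, $\g$ is unstable, and no sequence of local minimizers of $E_\ep$ concentrates on $\g$.
\end{theorem}

The next result needs no smallness of $\beta$.

\begin{theorem}\label{t2}
(i) There is no $U$ vortex if $\O<1-\sqrt2\,\beta$.

(ii) If $\alpha=1$, every $S$ vortex is unstable. If $\alpha>1$, every stationary line in the $x-z$ plane, other than the axis, is unstable. If such a line has no self-intersection, no sequence of local minimizers of $E_\ep$ concentrates on it.
\end{theorem}

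Thus, for $\O_S<\O<1$, a sufficiently long condensate has a stable $S$ vortex but no $U$ vortex.

The angle between the branches of a line is defined as the angle between the projections of its two end points on the $x-y$ plane.

\begin{theorem}\label{t3}
If $\alpha=1$, all stationary lines are planar. If $\alpha>1$ and $\Theta\in(0,\pi)$, then for every small $\beta$ there is a velocity $\O$ at which a non planar stationary line with angle $\Theta$ exists. A non planar stationary line never has an end point in the $x-z$ or $y-z$ plane.
\end{theorem}

We prove the statements about $\cE$ in this section, and those about $E_\ep$ in Section \ref{sGP}.

\subsection{$U$ vortex}

We start with estimates common to both shapes. Let $\kappa=\max(4\O-2,0)^{1/2}$, so that $q\ge2\rho-4\O\rho^2\ge-\kappa^2$. Consider a stationary line in $x=0$ with $y,y',z,z'>0$ on $(t_0,\infty)$. By (\ref{zpp}), $w$ increases to $1$ on this interval. Thus $q\le2$, and $q$ changes sign at most once, from negative to positive. The function $h=y'/y$ solves $h'=-q-h^2$ and tends to $0$. Therefore
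\begin{equation}\label{est}
h(t)\le\kappa+\frac1{t-t_0},\qquad \int_t^\infty q\le h(t),\qquad
p(t_0)=b^2\int_{t_0}^\infty qz\le b\int_{t_0}^\infty q_+ .
\end{equation}

\emph{Proof of Theorem \ref{t2}(i).} Take a $U$ vortex in $x=0$, with $y>0$. Since $q>0$ near both ends, $y'$ is negative near $-\infty$ and positive near $+\infty$. As $z$ increases, either $z\ge0$ at the last zero of $y'$ or $z\le0$ at the first one. By the symmetry $(t,z)\to(-t,-z)$, assume the former, and call this zero $t_0$.

Since $y'$ becomes positive after $t_0$, we have $q(t_0)<0$, that is $\rho(t_0)=z'(t_0)>1/(2\O)$. The function $\rho-\O\rho^2$ decreases on $[1/(2\O),1]$, so $p(t_0)\ge1-\O$. Moreover $h(t_0)=0$ gives $h\le\kappa$, and (\ref{est}) yields
\[
1-\O\le b\sqrt{4\O-2}.
\]
For a line in $y=0$, a dilation gives the same inequality with $b/a=\beta$ in place of $b$. In both cases $\O\ge1-\sqrt2\beta$.\qed

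\emph{Instability in Theorem \ref{t2}(ii).} For a line in $y=0$, we have $\int x'^2=a^2\int qx^2$. Hence $Q_\perp(x)=(1-a^{-2})\int x'^2<0$ if $a<1$ and $x\not\equiv0$. For an $S$ vortex with $a=1$, we have $Q_\perp(|y|)=0$. If $Q_\perp$ were nonnegative, $|y|$ would solve $\varphi''+q\varphi=0$, but it has a corner at $t=0$.\qed

\subsection{$S$ vortex}

\begin{lemma}\label{lex}
For fixed $\O$ and small $b$, $S$ vortices exist. As $b\to0$, any family of them converges in $C^2_{loc}$. If $\O\ge1$, the limit is the axis $(0,0,t)$. If $\O<1$, it is the curve through the origin given by
\begin{equation}\label{cyl}
y'=f(y),\qquad z'=\O\rho^2,\qquad\rho=1-y^2,
\end{equation}
and $\rho\le Ce^{-|t|}$ uniformly in $b$.
\end{lemma}

\emph{Proof.} Start at the origin with $(y',z')=(\cos\theta_0,\sin\theta_0)$, $0<\theta_0<\pi/2$. Since $\rho$ stays positive, $y'$ and $z'$ cannot vanish together. If $z'$ vanishes first, its zero is simple by (\ref{zpp}). If $y'$ vanishes first, $q$ has become positive, so this zero is simple too. Each alternative therefore holds on an open set of angles.

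The first set contains the small angles, because $z''\sim-4\O t$ when $\theta_0=0$. As $\theta_0\to\pi/2$, $y/\cos\theta_0$ tends to a nonzero solution of $\varphi''+2\rho(1-2\O\rho)\varphi=0$, with $z'=\rho=\cosh^{-2}(bt)$. The potential exceeds a positive constant on an interval of length of order $1/b$. For small $b$, $\varphi$ oscillates, so the second set is also nonempty. By connectedness, some angle is in neither set. The corresponding solution is monotone and bounded, hence of finite length, and it is odd by uniqueness. It is an $S$ vortex.

By (\ref{est}), every $S$ vortex satisfies $p(0)\le(\kappa+3)b$. Let $b\to0$ along a sequence for which $\theta_0$ converges. The limit solves (\ref{ode}) with $b=0$ and has constant $p=\sin\theta_0-\O\le0$. If $\theta_0=\pi/2$, it is the axis and $\O\ge1$.

Otherwise $y$ is bounded and $y'(0)>0$, so $y$ is not convex on $t>0$. The nondecreasing function $w$ is then eventually positive, and $y''=-2\rho wy$ forces $\rho\to0$. Hence $p=0$, which gives $\O=\sin\theta_0<1$ and (\ref{cyl}). In this case, after a fixed time, $y$ is close to $1$ and $\rho$ is small for all small $b$. Then (\ref{rpp}) gives $\rho''\ge\rho$ and the uniform decay.\qed

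We turn to displacements out of the plane, with $a<1$. Let $\xi$ solve $\xi''+a^2q\xi=0$ with $\xi(\infty)=1$, and put $G=a^2\xi y'-\xi'y$. Where $y>0$, differentiation gives
\begin{equation}\label{G}
G'=-(1-a^2)\xi'y',\qquad
(y^{a^2-1}G)'=-a^2(1-a^2)y^{a^2-2}y'^2\xi,\qquad
(\xi y^{-a^2})'=-Gy^{-a^2-1}.
\end{equation}
Integrate backwards from $+\infty$, where $G=0$. As long as $\xi$ and $y$ are positive, the last two identities give
\begin{equation}\label{pos}
G>0,\qquad \xi\ge\big(y/y(\infty)\big)^{a^2}.
\end{equation}
So $\xi$ cannot vanish before $y$ does. On an $S$ vortex, or on (\ref{cyl}), it follows that $\xi>0$ and $\xi'/\xi<a^2h$ for $t>0$. Also $\xi(0)>0$, since $y^{a^2}$ is not $O(t)$.

Set $\mu=-\xi'(0)/\xi(0)$, and let $H$ be the odd extension of $\xi'/\xi$ from $t>0$. Integration by parts gives
\begin{equation}\label{Qperp}
Q_\perp(\varphi)=\int(\varphi'-H\varphi)^2dt+2\mu\,\varphi(0)^2 .
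\end{equation}
If $\mu<0$, the choice $\varphi=\xi(|t|)$ shows that the line is unstable.

\begin{lemma}\label{lmu}
Problem (\ref{thr}) defines a unique $\O_S$, which lies in $(1/\sqrt2,1)$ and satisfies (\ref{asy}). For $\O\neq\O_S$ and small $b$, $\mu$ has the sign of $\O-\O_S$.
\end{lemma}

\emph{Proof. Step 1: lines tending to the axis.} In this case $q\to-\kappa^2$ and $h\to\kappa\coth\kappa t$ locally. Normalize $(\xi(0),\xi'(0))$ to be a unit vector. Any limit of $\xi$ is then a nonzero, nonnegative solution on $t>0$ of
\[
\xi''=a^2\kappa^2\xi,\qquad \xi'\le a^2\kappa\coth(\kappa t)\,\xi .
\]
Since $a^2<a$, it has no component $e^{a\kappa t}$. Hence $\mu\to a\kappa>0$. This settles the case $\O\ge1$.

\emph{Step 2: the threshold.} For $\O<1$, Lemma \ref{lex} and (\ref{volt}) show that $\mu$ tends to its value $\mu_0(\O)$ on the curve (\ref{cyl}). The function $\mu_0$ is continuous. On this curve $q=2\rho(1-2\O^2\rho^2)$, so $\xi'(0)=a^2\int_0^\infty q\xi>0$ if $\O\le1/\sqrt2$. As $\O\to1$, Step 1 gives $\mu_0\to a\sqrt2$. Thus $\mu_0$ vanishes somewhere in $(1/\sqrt2,1)$.

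Since $qy=-ff_y$, the equation for $\xi$ in the variable $y$ is the one in (\ref{thr}). It can be written $\xi_{yy}=\ell g$, where
\[
g=\frac{a^2\xi}y-\xi_y=\frac G{yf}>0,\qquad
\ell=\frac{f_y}f=-\frac{2y}\rho+\frac{2\O^2\rho y}{1-\O^2\rho^2}.
\]
The function $\ell$ increases with $\O$. For $\O_1<\O_2$, the Wronskian $W=\xi_{1,y}\xi_2-\xi_{2,y}\xi_1=g_2\xi_1-g_1\xi_2$ satisfies
\[
(f_1W)_y=f_1(\ell_1-\ell_2)g_2\xi_1<0 .
\]
Since $f_1W\to0$ at $y=1$, we get $W(0)>0$. So $\mu_0/\sqrt{1-\O^2}=-\xi_y(0)/\xi(0)$ is strictly increasing, and its zero $\O_S$ is unique.

\emph{Step 3: the expansion.} Take $\O=\O_S$ in (\ref{cyl}) and let $a\to1$. We have $\xi'(0)=\xi'(\infty)=0$, and $\xi''$ is first positive, then negative. So $\xi$ increases, $y\le\xi\le1$, and
\[
0<G(t)=(1-a^2)\int_t^\infty\xi'y'\le(1-a^2)\rho(t).
\]
The third identity in (\ref{G}) shows that $\xi\to y$ locally uniformly for $y\in(0,1]$, hence uniformly by monotonicity. In particular $\xi(0)\to0$. Since $\xi'(0)=0$, both $\xi$ and $y\le\xi$ tend to $0$ on bounded time intervals, and so $\O_S\to1$. Consequently
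\begin{equation}\label{G0}
\frac{G(0)}{1-a^2}=\int f\,d\xi\longrightarrow\int_0^1y(1-y^2)\sqrt{2-y^2}\,dy=\frac{2+2\sqrt2}{15}.
\end{equation}
Next, integrating $(y/\xi)'$ gives
\[
1=\int_0^\infty\frac G{\xi^2}\,dt+(1-a^2)\int_0^1\frac{dy}\xi .
\]
The last term tends to $0$, because $\xi\ge\max(y,\xi(0))$ and $\xi(0)\ge G(0)\ge c(1-a^2)$. In the first integral, the region $y\ge1/4$ contributes $O(1-a^2)$. In the region $y\le1/4$, we have $a^2q\le-1$, so $\xi\ge\xi(0)\cosh t$, while $G\le G(0)$. For fixed $t$, $G/G(0)\to1$ and $\xi/\xi(0)\to\cosh\sqrt2t$. Dominated convergence yields $G(0)/\xi(0)^2\to\sqrt2$. Finally $G(0)^2/\xi(0)^2=a^4(1-\O_S^2)$, and multiplying this limit by (\ref{G0}) gives (\ref{asy}).\qed

We now consider displacements in the plane. Write the $S$ vortex as a graph $z(y)$ of slope $\tan\theta$, with Lagrangian $\rho\sqrt{1+z_y^2}-\O\rho^2z_y$. The Euler-Lagrange equation is
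\[
(\sin\theta)_y+4\O y=2(y\sin\theta-b^2z\cos\theta)/\rho .
\]
The second variation for a compactly supported vertical displacement $\zeta$ is
\begin{align*}
Q_\parallel(\zeta)&=\int\Big\{\rho\cos^3\theta\,\zeta_y^2+2b^2\big[z(\sin\theta)_y+4\O yz-\cos\theta\big]\zeta^2\Big\}dy\\
&=\int(\cos^2\theta\,\zeta'^2+b^2P\zeta^2)\,dt,
\end{align*}
where, with $m=z'-b^2zh$,
\[
P=\cos\theta\,\big[4z(y\sin\theta-b^2z\cos\theta)-2\rho\cos\theta\big]
=\frac{2y\cos\theta}\rho\,(2zm-\rho h).
\]

\begin{lemma}\label{lpar}
If $\O>\O_S$ and $b$ is small, there is $c_\g>0$ such that
$Q_\parallel(\zeta)\ge c_\g\big(\int\cos^2\theta\,\zeta'^2dt+\zeta(0)^2\big)$.
\end{lemma}

\emph{Proof.} By symmetry we work on $t\ge0$. All constants in this proof are independent of $b$.

\emph{Step 1.} We show that $m\ge c_1\rho h$ for $t\ge1$, so that
\begin{equation}\label{Plow}
P\ge2\rho\cos^2\theta\,(2c_1z-1)\qquad(t\ge1).
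\end{equation}
By Lemma \ref{lex}, we can fix $0<\nu\le1/(8\O)$ with $z'(1)>2\nu$. Let $t_1<t_2$ be the times at which $z'=2\nu$ and $z'=\nu$. On $[1,t_2]$, $h\le\kappa+1$ and $m\ge\nu-Cb$, so the claim holds there.

For $t\ge t_1$ we have $q\ge\rho$, and (\ref{est}) gives $\int_{t_1}^\infty\rho\le C$. Integrating (\ref{zpp}) from $t_1$ to $t_2$, we find $\nu\le2\O y(t_2)^2+Cb$. Hence $y\ge c_0>0$ on $[t_2,\infty)$. On this interval, $y'\le\rho$ and $2yy'\le-\rho'$ give
\[
h\le\rho/c_0,\qquad\int_t^\infty h^2\le\rho^2/(4c_0^3).
\]
The function $m-\O\rho^2=p-b^2zh$ vanishes at infinity, and its derivative is $b^2(zh^2-z'h)\le bh^2$. Therefore $m\ge(\O-Cb)\rho^2$, which proves the claim.

\emph{Step 2.} Put $A=\cos^2\theta/y'(0)^2$ and $r(t)=\int_0^tA^{-1}$. We construct $\tilde P\le P/y'(0)^2$ such that
\begin{equation}\label{Pt}
\int_0^\infty\tilde P\ge c>0,\qquad\int_0^\infty|\tilde P|(1+r)\le C .
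\end{equation}
We take $\tilde P=P/y'(0)^2$ on $[0,\Lambda]$, where $\Lambda$ is large and fixed.

If $\O\ge1$, then on $[0,\Lambda]$,
\[
z\to t,\qquad A\to\cosh^2\kappa t,\qquad
\tilde P\to\cosh\kappa t\,\Big(\frac{4t}\kappa\sinh\kappa t-2\cosh\kappa t\Big).
\]
The last function has positive integral for large $\Lambda$. By (\ref{Plow}), we may take $\tilde P=0$ for $t>\Lambda$.

If $\O_S<\O<1$, take $\tilde P=-2\rho/y'(0)^2=O(e^{-t})$ for $t>\Lambda$. For $t\ge t_2$, $y'=\int_t^\infty qy\ge c_0\rho/2$, because $|\rho'|\le2\rho$. Since $t_2$ is bounded, $\cos\theta$ is bounded below on the whole half line, and $r\le Ct$. On the limit curve $\sin\theta=\O\rho$, and an integration by parts gives
\[
\int_0^\infty P\,dt=\int_0^1(4\O yz-2\cos\theta)\,dy=-\int_0^\infty q\,dt\ge\frac{\mu_0}{a^2}>0 .
\]
The inequality is (\ref{Qperp}) with $\varphi=1$. So (\ref{Pt}) holds for large $\Lambda$.

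\emph{Step 3.} Let $D=\int_0^\infty A\zeta'^2$. Since $|\zeta-\zeta(0)|^2\le rD$,
\[
D+b^2\int_0^\infty\tilde P\zeta^2\ge D+b^2\big(c\zeta(0)^2-2C|\zeta(0)|\sqrt D-CD\big)\ge\frac12\big(D+cb^2\zeta(0)^2\big)
\]
for small $b$.\qed

\subsection{Local minimality}\label{smin}

Fix $\O>\O_S$, a small $b$ and an $S$ vortex $\g$. Suppose that $\g$ is not a strict local minimizer. Then there are configurations $T_n\ne\g$ with $d(T_n)\to0$ and $\cE(T_n)\le\cE(\g)$. It follows that $\limsup M(T_n)\le M(\g)$ and $T_n\rightharpoonup\g$. By lower semicontinuity, $M(T_n)\to M(\g)$ and the measures $\rho|T_n|$ are tight in $\cd$.

\emph{Step 1: reduction to one curve.} An integral $1$-current without boundary is a countable sum of simple closed curves, with additive mass \cite[4.2.25]{F}. Apply this to the image of $T_n$ under ${\bf r}\mapsto\rho^2(1,{\bf r})\in\mathbb R^4$. This map embeds $\cd$, has differential $O(\rho)$, and sends $\partial\cd$ to a point, so the image has finite mass and no boundary. We find that $T_n$ is a sum of lines and closed loops, with additive $M$.

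Each component $\sigma$ satisfies an isoperimetric inequality of the type proved in \cite{AJ}:
\begin{equation}\label{iso}
|R(\sigma)|\le3M(\sigma)^{3/2}.
\end{equation}
Indeed, $\rho^2$ oscillates by at most $4M$ on $\sigma$. If $\max\rho^2\le8M$, (\ref{iso}) is immediate. Otherwise $\sigma$ is a loop of length at most $\sqrt M/2$, and we write $R=\oint(\rho^2-\min\rho^2)\,dz$.

Since $R(T_n)\to R(\g)>0$, (\ref{iso}) gives a component $\sigma_n$ with $M(\sigma_n)\ge c>0$. By tightness, we can parametrize it with $\sigma_n(0)$ in a fixed compact set. Loops are parametrized periodically, with period at least $c$. Let $X$ be a continuous field in $\cd$, equal to the unit tangent $\tau$ on $\g$, with $|X|<1$ elsewhere. By tightness, $M(T_n)-T_n(\rho X)\to0$. Hence
\[
\int\Big(|\sigma_n'-\rho X|^2+\rho^2(1-|X|^2)\Big)dt\to0,
\]
the integral being taken once along $\sigma_n$. After extraction and a time shift, $\sigma_n\to\g$ locally uniformly, and the periods of loops tend to infinity. By Fatou's lemma, $M(\sigma_n)\to M(\g)$. The other components have total $M$ tending to $0$, so their energies are positive by (\ref{iso}). Discarding them, we have $\sigma_n\ne\g$ and $\cE(\sigma_n)\le\cE(\g)$.

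\emph{Step 2: opening a loop.} Suppose that $\sigma_n$ is a loop, and let $t_n\to\infty$ slowly. The arc complementary to $[-t_n,t_n]$ has length at least $2l_0>0$, since the ends of $\g$ are distinct. On this arc, $\rho\to0$ uniformly. A point with $\rho\le1/2$ can be joined to $\partial\cd$ by a radial segment with $M,|\cE|\le C_0\rho^2$.

Measure the arclength $l$ from the middle of the arc, in either direction, and put $I(l)=\int_0^l\rho$. If $I\le4C_0\rho^2$ on $[0,l_0]$, integration gives $I(l_0)\ge l_0^2/(16C_0)$, which is false for large $n$. So on each side there is a point where $I>4C_0\rho^2$. Remove the arc between these two points, on which $\cE\ge M/2$, and join them to the boundary. This lowers both $M$ and $\cE$, and keeps the convergence to $\g$. We may thus assume that $\sigma_n$ is a line.

\emph{Step 3: the second variation.} Let ${\cal H}$ be the space of fields $\psi(t)$ with finite norm
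\[
\|\psi\|^2=\|\psi'\|_2^2+\|\nabla\rho\cdot\psi\|_2^2+|\psi(0)|^2 .
\]
Compactly supported fields are dense, by Hardy's inequality. With $|\psi|_*^2=a^2\psi_x^2+\psi_y^2+b^2\psi_z^2$, the second variation of ${\cal A}$ is the continuous form
\[
Q(\psi)=\int|\psi'|^2-q|\psi|_*^2+w(\nabla\rho\cdot\psi)^2-4\O\rho(\nabla\rho\cdot\psi)\psi_z' .
\]
Since $\g$ is stationary and $\cE$ does not depend on the parametrization, (\ref{action}) gives, for compactly supported $\psi$,
\[
Q(\psi)=Q_\perp(\psi_x)+Q_\parallel(\psi_z-\psi_y\tan\theta)+\int(\tau\cdot\psi'-\nabla\rho\cdot\psi)^2 .
\]
The lower bound given by (\ref{Qperp}), $\mu>0$ and Lemma \ref{lpar} extends to ${\cal H}$ by Fatou's lemma. Hence $Q(\psi)\le0$ implies first that $\psi=k(t)\g'$, and then that $\rho k'=0$. If in addition $\psi_y(0)=0$, then $\psi=0$.

\emph{Step 4: conclusion.} Shift time slightly so that $\sigma_n(0)$ lies in $y=0$. Set
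\[
\psi_n=\sigma_n-\g,\qquad e_n=\rho(\sigma_n)-\rho(\g)=\nabla\rho\cdot\psi_n-|\psi_n|_*^2 .
\]
Since $M(\sigma_n)\to M(\g)$, we have $e_n\to0$ in $L^2$. The $e_n$ are uniformly Lipschitz, so they also tend to $0$ uniformly. On lines $\cE={\cal A}$, and (\ref{ode}) gives the exact identity
\begin{equation}\label{exact}
2\big(\cE(\sigma_n)-\cE(\g)\big)=\int|\psi_n'|^2-q|\psi_n|_*^2+we_n^2-4\O\rho e_n\psi_{n,z}'-2\O e_n^2\psi_{n,z}' .
\end{equation}
Let $\delta_n^2=\|\psi_n'\|_2^2+\|e_n\|_2^2+|\psi_n(0)|^2>0$. Along a subsequence, $\psi_n/\delta_n\to\psi$ and $e_n/\delta_n\to\nabla\rho\cdot\psi$ locally uniformly, and $\psi_n'/\delta_n\rightharpoonup\psi'$ in $L^2$. Moreover $\|\psi\|\le1$ and $\psi_y(0)=0$.

Divide (\ref{exact}) by $\delta_n^2$. The cubic term tends to $0$. The terms with the exponentially decaying coefficients $q$, $w-1$ and $\rho$ pass to the limit. We obtain
\[
0\ge Q(\psi)+1-\|\psi\|^2 .
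\]
So $Q(\psi)\le0$, and Step 3 gives $\psi=0$. The inequality then reads $0\ge1$, a contradiction.\qed

\subsection{Non planar $S$ vortex}

We prove Theorem \ref{t3}. If $a=1$, the Wronskian $xy'-yx'$ is constant and vanishes at infinity, so the line is planar. For any $a$, (\ref{volt}) shows that $x$ or $y$ vanishes identically if it vanishes at an end point.

Now let $a<1$ and $b\ge0$. Consider the boundary point with height $Z$ and polar angle $\Theta/2$. Its coordinates $x_\infty,y_\infty$ are positive. With zero velocity, it is an equilibrium of (\ref{ode}), whose nonzero eigenvalues are $\pm|\nabla\rho|$. Its strong stable manifold is one-dimensional and depends continuously on $(Z,\O,b)$. Follow the branch lying in $\rho>0$ backwards from $t=+\infty$. It satisfies $|\g'|=\rho$, and $y$ and $x'$ are initially positive. Stop at the first time $t_*$ at which one of them vanishes.

First take $b=0$, so that $p=0$ and $q=2\rho(1-2\O^2\rho^2)$. On $(t_*,\infty)$, (\ref{G}) and (\ref{pos}) apply to $\xi=x/x_\infty$. Hence $0<\xi\le1$ and $y'\ge G>0$. Since $y^{a^2-1}G$ decreases in $t$, $(y^{a^2})'$ stays above a positive constant as we go backwards. So $t_*$ is finite.

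A zero of $y$ is simple. If $x'(t_*)=0$, then $q<0$ at some later time. As $\rho$ decreases, $q(t_*)<0$, and this zero is simple too. Therefore $t_*$ is well defined and continuous for $(Z,\O)$ in any compact set and $b\ge0$ small.

Put $F=(y-x')(t_*)$, and take $b=0$ again. If $\O=1/\sqrt2$, then $q\ge0$, so $x'(t_*)\neq0$ and $F<0$. If $\O=2/y_\infty^2$, then $y(t_*)\neq0$: otherwise $\rho(t_*)\ge y_\infty^2$, whereas $z'=\O\rho^2\le\rho$. So $F>0$ in this case. Finally, $F$ and $z(t_*)-Z$ do not depend on $Z$, so $\pm z(t_*)>0$ at $Z=\pm Z_0$ for large $Z_0$.

These signs persist for small $b$. By the Poincar\'e-Miranda theorem, $F$ and $z(t_*)$ have a common zero in the rectangle $[1/\sqrt2,2/y_\infty^2]\times[-Z_0,Z_0]$. There, $x'=y=z=0$ at $t_*$. By uniqueness, $x$ is even and $y,z$ are odd about $t_*$. We obtain a stationary line with ends $(x_\infty,\pm y_\infty,\pm Z)$, whose angle is $\Theta$.

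Since $x$ is not constant, parity shows that this line can be planar only if $z$ is proportional to $y$. For $b=0$, $z'/y'=\O\rho^2/y'$ is positive and tends to $0$, so it is not constant. By continuity, the same holds for small $b$.\qed

\section{Gross Pitaevskii minimizers}\label{sGP}

The existence proof follows the method of Kohn and Sternberg \cite{KS}, as applied to condensates by Jerrard \cite{J}. We give the details for the mass constraint and the neighborhoods (\ref{dist}). Let $e_\ep(v)=\frac12|\nabla v|^2+(1-|v|^2)^2/(4\ep^2)$. We use two known results.

(J1) \cite{JS,ABO} Suppose that $\int_Ue_\ep(v_\ep)=O(L)$ for every open $U\Subset\cd$. Then a subsequence of $Jv_\ep/\pi$ converges in distributions to an integer multiplicity rectifiable current $T$ without boundary in $\cd$, and $\liminf(\pi L)^{-1}\int_Ue_\ep(v_\ep)\ge|T|(U)$.

(J2) \cite[Theorem 2.1]{JS} In two dimensions, there are $C,s_0>0$ such that, for Lipschitz $\varphi$ supported in a fixed bounded set,
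\[
\Big|\int\varphi\,Jv\Big|\le C\|\varphi\|_\infty K+C\ep^{s_0}\|\varphi\|_{C^{0,1}}(1+K),\qquad K=\frac1L\int_{{\rm supp}\,\varphi}e_\ep(v).
\]

\subsection{Reduction to the line energy}

The profile $\eta$ solves $-\ep^2\Delta\eta=(\rho+\lambda-\eta^2)\eta$. It satisfies the standard estimates
\begin{equation}\label{eta}
\|\eta^2-\rho\|_\infty\le C\sqrt\ep,\qquad\eta^2-\rho=O(\ep^{1/4})\ \hbox{ in }C^k_{loc}(\cd)\ \hbox{ for all }k,
\end{equation}
whose proof we recall. The normalized trial function $\rho/\sqrt{\rho+\ep}$ has energy $O(L)$. Multiplying the equation by $\eta$ then gives $\lambda=O(\ep\sqrt L)$. At a positive maximum of $\eta^2-\rho$ we have $\Delta\eta<0$, so $\eta^2\le\rho+|\lambda|$. On a ball of radius $\sqrt\ep$ in $\cd$, the first Dirichlet eigenfunction with maximum $s$ is a subsolution when $s^2\le\min\rho+\lambda-\pi^2\ep$. Increasing $s$ from $0$ gives the lower bound.

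A derivative of $\eta$ of order $k$ is locally $O(\ep^{-k})$ by scaling. It solves an equation with operator $-\ep^2\Delta+3\eta^2-\rho-\lambda$, whose right side involves only lower derivatives. By induction, barriers $C+C\ep^{-k}\exp[c(|{\bf r}-{\bf r}_0|^2-r_1^2)/\ep]$ on interior balls show that it is locally bounded. Interpolation completes (\ref{eta}).

We have $\nabla\phi_0-e_z\times{\bf r}=-\nabla\rho\times e_z/(1+a^2)$. With the equation for $\eta$ and the mass constraint, this gives the splitting of \cite{LM,AR}:
\begin{equation}\label{split}
\frac{E_\ep(u)-E_\ep(\eta e^{i\tO\phi_0})}{\pi L}=M_\ep(v)-\O R_\ep(v)+\frac{\tO^2}{\pi L}\int\eta^2(|v|^2-1)V,
\end{equation}
where
\[
R_\ep(v)=\frac1\pi\int\eta^2(\nabla\rho\times e_z)\cdot j(v),\qquad V=\frac12|\nabla\phi_0|^2-(e_z\times{\bf r})\cdot\nabla\phi_0 .
\]
The last term of (\ref{split}) is $O(\ep L^{3/2}M_\ep^{1/2})$.

\begin{lemma}\label{lgam}
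If $M_\ep(v_\ep)$ is bounded, then along a subsequence $Jv_\ep/\pi$ tends to a configuration $T$, $\liminf M_\ep(v_\ep)\ge M(T)$, and $R_\ep(v_\ep)\to R(T)$.
\end{lemma}

\emph{Proof.} By (J1) and (\ref{eta}), we get a limit $T$, and every limit of the energy density of $M_\ep$ dominates $\rho|T|$. This remains true if the potential term is multiplied by a positive constant, which amounts to rescaling $\ep$.

Let $\chi$ be a smooth cutoff, equal to $0$ below $1$ and to $1$ above $2$. Put $\chi_k=\chi(2^k\rho)$, and choose $n$ with $2^n$ of order $L^4$. Then
\[
\int\chi_n\rho^2(Jv)_z=\int\rho_n(\nabla\rho\times e_z)\cdot j(v),\qquad \rho_n=\tfrac12\partial_\rho(\chi_n\rho^2).
\]
Where $\rho\ge2^{1-n}$, we have $|\rho_n-\eta^2|\le C\sqrt\ep L^4\eta^2$. In the remaining layer, of volume $O(L^{-4})$, we have $|\rho_n-\eta^2|\le C\eta^2$. Since $\|\eta\nabla v\|_2\le C\sqrt L$ and $\|\eta v\|_4\le C$, H\"older's inequality shows that the integral above equals $\pi R_\ep(v)+o(1)$.

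For $k<n$, let $\varphi_k=(\chi_{k+1}-\chi_k)\rho^2$. It is $O(4^{-k})$ and uniformly Lipschitz, and the integral of $e_{\sqrt\ep}(v)$ over its support is at most $C2^kL$. Apply (J2) with parameter $\sqrt\ep$ on horizontal slices and integrate in $z$:
\[
\Big|\int\varphi_k(Jv)_z\Big|\le C2^{-k}+C2^k\ep^{s_0/2}.
\]
Summing over $k_0\le k<n$ gives $\pi R_\ep(v)=\int\chi_{k_0}\rho^2(Jv)_z+O(2^{-k_0})+o(1)$. Let $\ep\to0$, then $k_0\to\infty$.\qed

\subsection{Stable vortices}

We complete the proof of Theorem \ref{t1}(i). Extend $\g$ outside $\cd$ by two rays of slope $1$ in the $y-z$ plane. Let $\varrho(y,z)$ be the signed distance to the extended curve, and set
\[
\Psi=x+i\varrho,\qquad v=\Psi/\max(|\Psi|,\ep).
\]
The vectors $\nabla x$ and $\nabla\varrho$ are orthonormal almost everywhere. The level curves $\{\Psi=c\}$ are monotone in $y$ and $z$, so they are $1$-Lipschitz graphs over the diagonal. As $c\to0$ they converge to the extended curve, in $C^1$ away from the two junctions. Hence their weighted lengths tend to $M(\g)$. Since $|\nabla v|=1/|\Psi|$ outside the core, the coarea formula gives $M_\ep(v)\to M(\g)$. With the proper sign of $\varrho$, it also gives $Jv/\pi\to\g$. Multiplying $v$ by $1+O(\ep^2)$ restores the mass and does not change these limits. By Lemma \ref{lgam}, $R_\ep(v)\to R(\g)$.

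Define $d_\ep(u)$ by (\ref{dist}), with $Jv/\pi$ and $R_\ep(v)$ in place of $T$ and $R(T)$. For fixed $\ep$, it is continuous under weak $H^1$ convergence, since $\eta^2j(v)=j(u)-\tO|u|^2\nabla\phi_0$. Let $\delta$ be given by Section \ref{smin}. For small $\ep$, the set $\{d_\ep\le\delta\}$ contains our trial function, and the direct method gives a minimizer $u_\ep$ of $E_\ep$ on this set.

The constraint bounds $R_\ep(v_\ep)$. Comparison with the trial function in (\ref{split}) then bounds $M_\ep(v_\ep)$. By Lemma \ref{lgam}, every limit $T$ satisfies $d(T)\le\delta$ and $\cE(T)\le\cE(\g)$, so $T=\g$. It follows that $d_\ep(u_\ep)\to0$ and $M_\ep(v_\ep)\to M(\g)$. For small $\ep$ the constraint is inactive, and $u_\ep$ is a local minimizer.\qed

\subsection{Unstable vortices}

Suppose that local minimizers $u_\ep$ concentrate on a stationary line $\g$ which lies in a principal plane and has no self-intersection. We show that $Q_\perp\ge0$, which completes Theorems \ref{t1}(ii) and \ref{t2}(ii). We pass to the limit in the second inner variation, as Le does for the Ginzburg-Landau energy \cite{Le}.

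The lower bound of Lemma \ref{lgam} holds with half the potential term. Since $M_\ep(v_\ep)\to M(\g)$, we get $\|\eta^2(1-|v_\ep|^2)\|_2=o(\ep\sqrt L)$, and the energy density tends to $\rho\,dl$ on $\g$. Along a subsequence,
\[
\frac{\eta^2}{\pi L}\,{\rm Re}(\nabla\bar v_\ep\otimes\nabla v_\ep)\rightharpoonup N\rho\,dl\quad\hbox{on }\g,
\]
where $N$ is a symmetric nonnegative matrix of trace $2$.

For $X\in C_c^\infty(\cd;\mathbb R^3)$, put $\Phi_s={\rm Id}+sX$ and $v^s=k_s\,v_\ep\circ\Phi_s^{-1}$, where $k_s$ restores the mass. Insert $v^s$ in (\ref{split}) and change variables. The factor $k_s-1$ and its first two derivatives are $o(\ep\sqrt L)$. Hence the potential term and the last term of (\ref{split}) tend to $0$, together with two derivatives in $s$.

In $R_\ep(v_\ep\circ\Phi_s^{-1})-R_\ep(v_\ep)$, (\ref{eta}) allows us to replace $\eta^2$ by $\rho$, with an error $O(\ep^{1/4}\sqrt L)$ in $C^2$. What remains is $Jv_\ep/\pi$ tested against the compactly supported form $\Phi_s^*(\rho^2dz)-\rho^2dz$. So the first two derivatives of (\ref{split}) at $s=0$ converge to those of
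\[
{\cal G}(s)=\frac12\int_\g\rho(\Phi_s)\,{\rm tr}\big(D\Phi_s^{-T}N\,D\Phi_s^{-1}\big)\det D\Phi_s\,dl-\O R(\Phi_s\g).
\]
Local minimality gives ${\cal G}'(0)=0$ and ${\cal G}''(0)\ge0$.

If $X$ vanishes on $\g$, the first condition reads $\int_\g\rho\,{\rm tr}((I-N)DX)\,dl=0$. The normal derivatives of $X$ are arbitrary, so $N$ is the identity on the normal plane. As its trace is $2$, $N=I-\tau\otimes\tau$.

Now take $X=\varphi e$, where $e$ is the unit normal to the plane of $\g$ and $\varphi$ is extended with zero normal derivatives. On $\g$, $\det D\Phi_s=1$ and the trace in ${\cal G}$ equals $2+s^2(d\varphi/dl)^2$. Thus ${\cal G}(s)=\cE(\Phi_s\g)+O(s^4)$, and $Q_\perp(\varphi)={\cal G}''(0)\ge0$.\qed

\section{Concluding remarks}

An $S$ vortex needs both rotation and transverse anisotropy to be a local minimizer. In a long trap with $\alpha>1$, it is one for $\O>\O_S$, including a range of velocities where no $U$ vortex exists. Below $\O_S$, its energy decreases when the whole line is moved to one side of its plane. This displacement breaks the symmetry $u(-{\bf r})=-u({\bf r})$, which imaginary time propagation preserves. That may explain why the $S$ branch could be followed to low velocities in \cite{AD}.

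Theorem \ref{t1} is asymptotic: $\beta$ is first taken small, with no explicit bound, and then $\ep\to0$. It does not cover $\O=\O_S$. Theorem \ref{t3} shows that stationarity does not force the branches of a non planar line to be orthogonal, but we have not determined the stability of these lines.

\end{document}
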